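# Phase separation and collective tunneling of impurities in lattice-trapped bosons: exact exponents at strong repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how impurities separate from, and tunnel through, a one-dimensional Bose gas at large intercomponent repulsion $g$. The atom numbers, masses and lattice depth are arbitrary, and the ground state at infinite repulsion is taken to be segregated. For one impurity we obtain the exact power law for finding $k$ bosons on its wrong side. For large $k$ it differs from the perturbative $g^{-2k}$. We also prove that entanglement suppresses the impurity-boson pair density at contact by an unbounded factor relative to the species mean-field state. For $N_A$ bosons and $N_B$ impurities the counterflow period is $g^{D+o(1)}$ with $D=\min\{N_AN_B,\,2\mathcal E-3\}$, where $\mathcal E$ is the ground-state energy of the impenetrable ideal mixture in a harmonic trap. The second branch describes a collective passage of all atoms through one point. It grows only linearly with the atom number and dominates in all sufficiently large mixtures with at least two atoms per species.

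## I. INTRODUCTION

Strongly repulsive two-component Bose gases in one dimension tend to separate. At infinite intercomponent coupling $g$ the species cannot pass each other, and each spatial ordering has its own spectrum. For ideal components in a harmonic trap, Zinner *et al.* [1] and Dehkharghani *et al.* [2] found a doubly degenerate, segregated ground state with fractional energy. Large finite couplings are usually treated to first order in $1/g$, where neighboring atoms exchange places [3].

These exchanges let one species tunnel through the other. Such material-barrier tunneling has been studied numerically for few atoms [4], and within a spin-chain model for an impurity starting at the edge of a cloud [5]. Reversing a segregated mixture takes $N_AN_B$ exchanges, so counting orders of $1/g$ suggests a period proportional to $g^{N_AN_B}$.

Pyzh, Keiler, Mistakidis and Schmelcher [6] simulated five lattice-trapped bosons and one impurity in a box. From a comparison with the species mean-field (SMF) approximation they concluded that entanglement accelerates phase separation. They also found counterflow oscillations whose period is very sensitive to $g$, and they proposed extending the study to more atoms.

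In this work we turn these observations into exact strong-coupling laws for any atom numbers. For the ground state we find the decay exponent of the probability of every ordering. For one impurity the exponent for $k$ misplaced bosons is $\min\{2k,\,k+2\alpha_{k,1}\}$, where $\alpha_{k,1}=O(\ln k)$ is twice the exponent of a Brownian pursuit problem. We further show that the exact pair density at contact is at most $g^{-1/3+o(1)}$ times its SMF value.

For the dynamics we prove that the period is $g^{D+o(1)}$ with

$$D=\min\{N_AN_B,\;N_A+N_B-3+2\alpha_{N_A,N_B}\},\tag{1}$$

where $\alpha_{N_A,N_B}$ is the fractional energy of Refs. [1,2], measured from the zero-point energy. Order counting is thus correct for one impurity but fails in general. For two impurities and many bosons, the exponent is $N_A+O(\ln N_A)$ instead of $2N_A$. To our knowledge the non-perturbative branches of these laws are new.

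The proofs adapt Agmon's weighted estimates, familiar from semiclassical tunneling [7], and use a scale-dependent cluster decomposition in the spirit of Graf [8]. The link between oscillator energies and short-distance exponents is known from the unitary Fermi gas [9], where such exponents govern non-integer loss laws [10].

Section II introduces the model, and Sec. III derives matching upper and lower bounds on the wave function. Section IV treats the ground state and Sec. V the dynamics. We conclude in Sec. VI.

## II. SETUP AND HAMILTONIAN

We consider $a=N_A$ bosons and $b=N_B$ bosonic impurities in the hard-wall box $(-\frac12,\frac12)$, and set $n=a+b$. With $h_\sigma=-\partial^2/(2m_\sigma)+V_\sigma$, the Hamiltonian is

$$
\begin{aligned}
H={}&\sum_i h_A(x_i)+\sum_j h_B(y_j)+g\sum_{i,j}\delta(x_i-y_j)\\
&+g_{AA}\sum_{i<i'}\delta(x_i-x_{i'})+g_{BB}\sum_{j<j'}\delta(y_j-y_{j'}).
\end{aligned}\tag{2}
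$$

The potentials are bounded and even, and $g_{AA},g_{BB}$ are finite and of either sign. Reference [6] has $a=5$, $b=1$, equal masses, $V_B=0$ and a five-site lattice $V_A$. We let $g\to\infty$ with everything else fixed. Constants $c,C>0$ never depend on $g$.

In mass-weighted coordinates $X$, the kinetic and intercomponent energies give the form

$$q[u]=\tfrac12\int|\nabla u|^2+g\sum_{i,j}\int\delta(x_i-y_j)\,u^2 .$$

For every $\epsilon>0$, the remaining terms of $H$ are bounded in modulus by $\epsilon q[u]+C_\epsilon\|u\|^2$.

An *ordering* $w$ is the word in $A,B$ obtained by reading the species from left to right. The corresponding region $\Omega_w$ consists of convex components related by relabeling. As $g\to\infty$, $H$ converges in norm resolvent sense to the Dirichlet Hamiltonian on these regions, by monotone convergence of forms [11] and compactness. Each $\Omega_w$ has a unique positive bosonic ground state, with energy $E_w$.

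We assume throughout that **$E_w$ is minimal for exactly two orderings**, $w_L$ and its mirror image $w_R$, with ground states $\phi_L,\phi_R$. We call the system *segregated* if $w_L=B^bA^a$. Section III A shows that this holds for all $a$, $b$, masses and potentials when $|g_{AA}|$ and $|g_{BB}|$ are small enough.

The two lowest eigenstates then have opposite parity and satisfy

$$\Psi_\pm\to(\phi_L\pm\phi_R)/\sqrt2 .\tag{3}$$

The ground state $\Psi_+$ is positive and nondegenerate, so the splitting $\Delta=E_--E_+$ is positive at every finite $g$.

## III. VARIATIONAL APPROACH

### A. Cone exponents and segregation

On the whole line, the configurations with a given ordering $w$ and a given labeling of its blocks form a convex cone. Let $\alpha(w)$ be the degree of the positive homogeneous harmonic function that vanishes on its boundary. Multiplying this function by a Gaussian gives the ground state of ideal, mutually impenetrable components in a harmonic trap of unit frequency. Its energy is $|w|/2+\alpha(w)$.

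A one-species word has $\alpha=0$. Any other word has $\alpha\ge1$, because its cone lies in a half-space. We write $\alpha_{a,b}=\alpha(A^aB^b)$, so that $\alpha_{1,1}=1$.

**Lemma 1.**

1. If $w$ has $a$ letters $A$ and $b$ letters $B$, then $\alpha(w)\ge\alpha_{a,b}$.
2. $\alpha_{a,b}$ is concave and nondecreasing in each of $a,b\ge0$.
3. For $a,b\ge1$, $\alpha_{a,b}\le a+b$ and $\alpha_{a,b}\le Cb(1+\ln a)$, with $C$ depending only on the mass ratio.
4. The system (2) is segregated for sufficiently small $|g_{AA}|,|g_{BB}|$.

Segregation of ideal components was found in Refs. [1,2]. We include a proof because it makes our results unconditional in that regime.

*Proof.* Take $g_{AA}=g_{BB}=0$ and $g=\infty$, either in the box or in the harmonic trap. Write the heat trace $Z_w(t)$ on $\Omega_w$ as a Feynman–Kac integral over loops. The $B$ loops, with measure $\mu$, cut space-time into $b+1$ strips. Let $z_j$ be the weight of one $A$ loop confined to strip $j$. If $w$ places $n_j$ atoms in strip $j$, then up to a combinatorial constant

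$$Z_w=\int\prod_j z_j^{n_j}\,d\mu .$$

Since $E_w=-\lim t^{-1}\ln Z_w$, Hölder's inequality gives

$$E_w\ge\sum_j\frac{n_j}{a}\,E_{B^jA^aB^{b-j}}.\tag{4}$$

Exchanging the roles of the species bounds each energy on the right from below by $E_{A^aB^b}=E_{B^bA^a}$. This proves item 1. Moreover $\int z_0^a\,d\mu$ is log-convex in $a$, which gives concavity. A nonnegative concave sequence is nondecreasing, so item 2 follows.

For item 3, separate the species by a fixed wall. Let $e(t)$ be the energy increase of a unit oscillator confined to $(-\infty,t)$. Then, for every $s$,

$$\alpha_{a,b}\le a\,e(\sqrt{m_A}\,s)+b\,e(-\sqrt{m_B}\,s).$$

We have $e(0)=1$. For $t\ge0$, a truncated Gaussian gives $e(t)\le Ce^{-t^2/2}$, and a bump on a unit interval gives $e(-t)\le C(1+t^2)$. Choose $s=0$ for the first bound and $m_As^2=2\ln a$ for the second.

For item 4 we show that (4) is strict in the box whenever two strips $j\ne j'$ are occupied. Hölder's inequality allows us to add potentials $\epsilon U(y)/n_j$ and $-\epsilon U(y)/n_{j'}$, depending on the $B$ positions, to these two terms. The right side then changes by

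$$\frac{\epsilon}{a}\int U(\rho_j-\rho_{j'})+O(\epsilon^2),$$

where $\rho_j$ is the distribution of the $B$ positions in the ground state of $B^jA^aB^{b-j}$. It therefore suffices that $\rho_j\ne\rho_{j'}$.

Let the width $s$ of strip $j$ shrink while the other widths stay positive. Then $\rho_j=O(s^{a+2})$, because a Dirichlet eigenfunction on a convex domain is bounded by a multiple of the distance to the boundary. In contrast, $\rho_{j'}\ge cs^2$ by positivity and Hopf's lemma.

Hence, for a non-segregated ordering, either (4) or its species-exchanged version is strict. Continuity of $E_w$ in $g_{AA},g_{BB}$ completes the proof. ∎

### B. Moves between orderings

Let $s_1,\dots,s_{n-1}$ be the gaps between consecutive atoms. A gap is *mixed* if it separates different species. Put

$$d(X)=1/g+\min_{i,j}|x_i-y_j| .$$

A set $I$ of gaps joins the atoms into clusters, and we call $I$ mixed if it contains a mixed gap. We write $w\sim_I w'$ if the two words differ only by rearrangements inside the clusters. Let $\alpha(w,I)$ be the sum of the cone exponents of the clusters. For mixed $I$, define

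$$\kappa(w,I)=\alpha(w,I)+|I|/2-1\ \ge\ \tfrac12 .\tag{5}$$

A *move* from $w$ to $w'\sim_I w$ has cost $\kappa(w,I)+\kappa(w',I)$. Physically, the clusters contract to size $1/g$, where the species become penetrable, and expand in a new order. Exchanging one pair costs $1$. Let $D(w)$ be the least total cost of going from $w_L$ to $w$.

Next we isolate the part of the ground state that originates in $w_L$. Choose a continuous, permutation-symmetric $W_L\ge0$, not identically zero, with compact support in $\Omega_{w_L}$ away from all coincidences. Let $W_R$ be its mirror image and set

$$\mathcal A=H+W_L+W_R-E_+,\qquad \psi=\mathcal A^{-1}W_L\Psi_+ .$$

The added potentials raise both lowest Dirichlet energies. Hence $\mathcal A\ge c$ for large $g$, and the form of $\mathcal A$ satisfies $q[u]\le C\mathcal A[u]$. The inverse $\mathcal A^{-1}$ preserves positivity. With $\bar\psi$ the mirror image of $\psi$, it follows that

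$$\psi\ge0,\qquad \Psi_+=\psi+\bar\psi,\qquad \psi\to\phi_L/\sqrt2 .\tag{6}$$

### C. Upper bound on the wave function

Define $F(w,I)=D(w)$ if $I$ is not mixed, and otherwise

$$F(w,I)=\min_{w'\sim_I w}\,[D(w')+\kappa(w',I)].$$

For mixed $I$, the choice $w'=w$ and the triangle inequality for $D$ give

$$|F(w,I)-D(w)|\le\kappa(w,I).\tag{7}$$

Let $R_I$ be the joint cluster radius. That is, $R_I^2$ is the sum over atoms of the mass times the squared distance from the center of mass of the atom's cluster. Then $|\nabla R_I|=1$, and $R_I$ is comparable to $\max_{i\in I}s_i$. We set $R_\emptyset=0$.

Fix a large $\Lambda$. For $r>0$, let $I(X,r)$ be a set of largest size with $R_I\le\Lambda^{|I|}r$. No gap can be added to it, so

$$s_i\le C\Lambda^{|I|}r\quad(i\in I),\qquad s_i\ge c\Lambda^{|I|+1}r\quad(i\notin I),\tag{8}$$

with $c,C$ independent of $\Lambda$. Thus $I(X,r)$ consists of the smallest gaps, is unique, and grows with $r$. For a small constant $r_1$, our weight is

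$$f(X)=\int_{1/g}^{r_1}F\big(w(X),I(X,r)\big)\,\frac{dr}{r}.\tag{9}$$

The values of $r$ with $I(X,r)=I$ form the possibly empty interval from $\Lambda^{-|I|}R_I$ to $\min_{|I'|>|I|}\Lambda^{-|I'|}R_{I'}$. So $f$ is Lipschitz as long as no atoms cross. When a gap closes, it belongs to every $I(X,r)$ by (8). Both $R_I$ and $F(w,I)$ then agree on the two sides of the crossing. Hence $f$ is Lipschitz everywhere, and it is permutation symmetric.

**Proposition 2.** For every $0<\beta<1$, one can choose $\Lambda$ and an arbitrarily small $r_1$ such that, for all large $g$,

$$q[e^{\beta f}\psi]+\int e^{2\beta f}\psi^2/d^2\le C .\tag{10}$$

*Proof.* Below, $\epsilon_\Lambda$ denotes quantities that vanish as $\Lambda\to\infty$, uniformly in $g$ and $r_1$.

*Step 1: Hardy inequalities.* For the relative coordinate $\xi$ of an $A$–$B$ pair, Hardy's inequality reads

$$\int|u'|^2\ge\tfrac14\int\frac{(u-u(0))^2}{\xi^2}.$$

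Since $\int(|\xi|+1/g)^{-2}d\xi=2g$, the contact term controls the part coming from $u(0)$. Summing over pairs gives

$$\int u^2/d^2\le Cq[u].\tag{11}$$

Now fix which atoms form each cluster, with at least one cluster containing both species. There are $\nu=|I|$ internal coordinates, with radius $R=R_I$. The internal $A$–$B$ coincidence planes cut $\mathbb R^\nu$ into cones. Regard $\kappa$ as the function equal to $\kappa(w,I)$ on the cone with ordering $w$. We claim that

$$\tfrac12\int_{R>\Lambda/g}\kappa^2u^2/R^2\le(1+\epsilon_\Lambda)\,q[u].\tag{12}$$

For $\nu=1$ we have $\kappa=\frac12$, and the preceding argument applies with $\int_{|\xi|>\Lambda/g}\xi^{-2}d\xi=2g/\Lambda$.

For $\nu\ge2$, drop all contacts between clusters and all derivatives in the cluster centers $Y$. Polar coordinates and the radial Hardy inequality give

$$2q[u]\ge\int dY\!\int R^{\nu-3}dR\,\Big\{(\tfrac\nu2-1)^2\|u\|_S^2+\|\nabla_Su\|_S^2+gR\,t[u]\Big\}.$$

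Here $S$ is the unit sphere, and $t[u]$ is a positive combination of integrals of $u^2$ over its intersections with the coincidence planes.

As $gR\to\infty$, the form in braces increases to the Dirichlet form on the spherical sections of the cones. The product of the clusters' harmonic functions is positive on a section and has degree $\alpha=\alpha(w,I)$. The lowest eigenvalue on that section is therefore

$$(\tfrac\nu2-1)^2+\alpha(\alpha+\nu-2)=\kappa^2.$$

By compactness of $H^1(S)\subset L^2(S)$, the braces are at least $(1+\epsilon_\Lambda)^{-1}\|\kappa u\|_S^2$ when $gR\ge\Lambda$. This proves (12).

*Step 2: the gradient of $f$.* For almost every $X$, let $\emptyset=J_0\subset J_1\subset\cdots$ be the successive values of $I(X,r)$. The set $J_l$ appears at $r=\Lambda^{-|J_l|}R_{J_l}$, so $R_{J_{l+1}}\ge\Lambda R_{J_l}$. Differentiating (9) gives

$$\nabla f=\sum_l\big[F(w,J_{l-1})-F(w,J_l)\big]\frac{\nabla R_{J_l}}{R_{J_l}},$$

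where the sum runs over the sets that appear between $1/g$ and $r_1$. All of them have $R_{J_l}>\Lambda/g$.

Let $J$ be the first mixed set in the chain. Terms before $J$ vanish. Terms after $J$ have $R_{J_l}\ge c\Lambda d$. The term of $J$, if present, has $R_J\ge cd$ and size at most $\kappa(w,J)/R_J$ by (7). With $\mathcal D=\{\Lambda/g<R_J\le\Lambda^{1/8}d\}$, we obtain

$$|\nabla f|\le\mathbf 1_{\mathcal D}\,\frac{\kappa(w,J)}{R_J}+\frac{C\Lambda^{-1/8}}{d}.\tag{13}$$

*Step 3: combining the clusters.* For large $\Lambda$, (8) shows that on $\mathcal D$ the gaps in $J$ are below $\Lambda^{1/4}d$ and all others exceed $\Lambda^{3/4}d$.

Put $t_i=\ln(s_i/d)/\ln\Lambda$. Take a Lipschitz function $0\le\chi\le1$ that equals $1$ below $\frac14$ and $0$ above $\frac12$, and define

$$\chi_I=\prod_{i\in I}\chi(t_i)\prod_{i\notin I}\chi(1-t_i).$$

These cutoffs do not overlap, they obey $|\nabla\chi_I|\le C/(d\ln\Lambda)$, and $\chi_J=1$ on $\mathcal D$.

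On the support of $\chi_I$, the set $I$ is mixed and the gaps outside $I$ stay positive. So $\chi_I$ splits into pieces on which the atoms of each cluster are fixed. Apply (12) to each piece of $\chi_Iu$. By (11),

$$\sum_Iq[\chi_Iu]\le(1+\epsilon_\Lambda)q[u].$$

Together with (13) and (11), this yields

$$\tfrac12\int|\nabla f|^2u^2\le(1+\epsilon_\Lambda)\,q[u].\tag{14}$$

*Step 4: the weighted estimate.* The gradient of $f$ vanishes unless $d\le\ell:=C\Lambda^nr_1$. Choose functions $\zeta_1,\zeta_2$ of $d$ with the following properties:

- $\zeta_1^2+\zeta_2^2=1$;
- $\zeta_1=1$ for $d\le\ell$ and $\zeta_1=0$ for $d\ge\sqrt\ell$;
- $|\nabla\zeta_i|\le C/(d|\ln\ell|)$.

By (11), $\|\zeta_1u\|^2\le C\ell\,q[\zeta_1u]$. Given $\epsilon>0$, we therefore have $q[\zeta_1u]\le(1+\epsilon)\mathcal A[\zeta_1u]$ for small $r_1$. The IMS localization formula and $\mathcal A[\zeta_2u]\ge0$ give

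$$\mathcal A[\zeta_1u]\le\mathcal A[u]+C|\ln\ell|^{-2}q[u]\le(1+\epsilon)\mathcal A[u].$$

Now apply (14) to $\zeta_1u$. Taking first $\Lambda$ large and then $r_1$ small, we get, for some $\delta>0$,

$$\tfrac{\beta^2}{2}\int|\nabla f|^2u^2\le(1-\delta)\mathcal A[u].$$

For $u=e^{\beta f}\psi$, Agmon's identity reads

$$\mathcal A[u]=\tfrac{\beta^2}{2}\int|\nabla f|^2u^2+\int e^{2\beta f}\psi\,W_L\Psi_+ .$$

For small $r_1$ we have $f=0$ on the support of $W_L$, so the last integral is bounded. Thus $\delta\mathcal A[u]\le C$, and (10) follows from $q\le C\mathcal A$ and (11). ∎

### D. Lower bound on the wave function

**Proposition 3.** On every compact subset of $\Omega_w$, $\psi\ge g^{-D(w)-o(1)}$. If $w\sim_Iw'$ with $I$ mixed, then also

$$\psi\ge g^{-D(w')-\alpha(w',I)-o(1)}$$

on a subset of $\Omega_w$ of volume at least $cg^{-|I|}$.

*Proof.* The function $\psi$ is a nonnegative weak supersolution of the operator $H'$ obtained from $H$ by dropping attractive contacts and replacing the potentials by a large constant.

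We use the weak Harnack inequality [12, Theorem 8.18]. For a nonnegative supersolution on a ball of radius $4r$, the mean over the concentric ball of radius $2r$ is at most $C$ times the infimum over the ball of radius $r$. It holds for divergence-form equations with bounded coefficients. Our equation has this form because $\delta=\frac12\,\mathrm{sgn}'$. The constant is independent of $g$ on compact subsets of any $\Omega_w$ and, after rescaling, on all balls of radius $O(1/g)$.

By (6) and a chain of such balls, $\psi\ge c$ on compact subsets of $\Omega_{w_L}$. It remains to follow one move $w'\to w$. Suppose that $\psi\ge cM$ on compact subsets of $\Omega_{w'}$, where $M$ may depend on $g$.

Fix the atoms of each cluster and put $\nu=|I|$. Restrict the cluster centers $Y$ to a small ball $\mathcal Y$ on which they are separated from each other and from the walls. Let $\phi_{\mathcal Y}$ be the Dirichlet ground state of this ball.

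Take a compactly contained subdomain of the spherical section of the cone of $w'$. On it, let $\Theta$ be the Dirichlet ground state of $-\nabla_S^2+\eta(1+\delta_S)$, with eigenvalue $\lambda$. Here $\delta_S$ is the sum of the delta functions on the same-species planes. For $\nu=1$, take $\Theta=1$ and $\lambda=\eta$. Set

$$\kappa'=\sqrt{\lambda+(\nu/2-1)^2},\qquad v_\pm=R^{1-\nu/2\pm\kappa'}\,\Theta\,\phi_{\mathcal Y}.$$

As $\eta\to0$ and the subdomain exhausts the section, $\kappa'\to\kappa(w',I)$.

The functions $v_\pm$ solve the internal equation with potential $\eta(1+\delta_S)/(2R^2)$. For $R$ below a small constant $R_0$, this potential dominates the intraspecies contacts, which scale as $\delta_S/R$. It also dominates all bounded terms, including the eigenvalue of $\phi_{\mathcal Y}$. Hence any linear combination of $v_\pm$ is a subsolution of $H'$ on a shell where it is nonnegative.

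On $1/g<R<R_0$, compare $\psi$ with $cM(v_+-g^{-2\kappa'}v_-)$. This function vanishes on the whole boundary except at $R=R_0$, where it lies below $\psi$. By the maximum principle it lies below $\psi$ throughout. Evaluating it on $2/g<R<3/g$ and applying the Harnack inequality at scale $1/g$ gives

$$\psi\ge cM\,g^{\nu/2-1-\kappa'}\quad\text{for }R\le1/g,\tag{15}$$

in all internal directions and for $Y$ in a smaller ball.

Now construct $v_\pm$ in the cone of $w$, using this smaller ball and an exponent $\kappa''$ close to $\kappa(w,I)$. The combination $v_--R_0^{-2\kappa''}v_+$ vanishes at $R_0$ and is $O(g^{\nu/2-1+\kappa''})$ at $R=1/g$. A second comparison, based on (15), gives $\psi\ge cMg^{-\kappa'-\kappa''}$ on a fixed open subset of $\Omega_w$. Harnack chains and Bose symmetry extend this bound to all compact subsets.

Induction along a cheapest sequence of moves proves the first claim. The second is (15), because $\nu/2-1-\kappa(w',I)=-\alpha(w',I)$. ∎

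## IV. IMPACT OF STRONG REPULSION ON GROUND STATE PROPERTIES

We first quantify phase separation through the probabilities of the orderings. We then isolate the role of entanglement by comparing with the SMF state.

### A. Probabilities of the orderings

Let $P(w)=\int_{\Omega_w}\Psi_+^2$, and let $\bar w$ be the mirror image of $w$. Define $p(w)$ as the minimum of $2D(w)$ and of all the numbers

$$2D(w')+2\alpha(w',I)+|I|,\qquad w'\sim_Iw,\quad I\text{ mixed}.$$

**Theorem 4.** For every ordering,

$$P(w)=g^{-\min\{p(w),\,p(\bar w)\}+o(1)}.$$

In a segregated system with one impurity, the probability of finding exactly $k\le a/2$ bosons to its left is

$$P_k=g^{-\min\{2k,\;k+2\alpha_{k,1}\}+o(1)}.\tag{16}$$

*Proof.* By (6) it suffices to show $\int_{\Omega_w}\psi^2=g^{-p(w)+o(1)}$. The lower bound is Proposition 3.

For the upper bound, note that $F(w,I)\ge p(w)/2$ if $I$ is not mixed, and $F(w,I)\ge p(w)/2-1$ if it is. For $r\ge1/g$, the set $I(X,r)$ can be mixed only if $r\ge c\Lambda^{-n}d$. Hence on $\Omega_w$

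$$f\ge\tfrac12p(w)\ln g+\ln d-C .$$

Since $d\le2$, this gives $e^{2\beta f}/d^2\ge cg^{\beta p(w)}$. Insert this in (10) and let $\beta\to1$.

For one impurity, let $w_k=A^kBA^{a-k}$. A move whose impurity cluster contains $m$ bosons changes $k$ by at most $m$. By Lemma 1 it costs at least $m-2+2\alpha_{m,1}\ge m$. Single exchanges attain this bound, so $D(w_k)=k$.

In the definition of $p(w_k)$, a candidate $w'=w_{k'}$ with $k'\ge k$ gives at least $2k$. A candidate $w'=w_{k-j}$ needs at least $j$ bosons in the impurity cluster, so it gives at least $2k-j+2\alpha_{j,1}$. This expression is concave in $j$, and its minimum over $0\le j\le k$ lies at an endpoint.

Both endpoint values are attained, the one for $j=k$ by taking the first $k$ gaps as $I$. The resulting exponent increases with $k$, so the mirror contribution does not change it for $k\le a/2$. ∎

The first branch of (16) is the perturbative one, with amplitude $1/g$ per exchange. The second comes from configurations in which all $k$ misplaced bosons lie within a distance of order $1/g$ of the impurity. By Lemma 1 it dominates for all large $k$, where the exponent is $k+O(\ln k)$.

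For equal masses $\alpha_{k,1}=2\gamma_k$, where $t^{-\gamma_k}$ is the survival probability of a Brownian prey with $k$ pursuers on one side [13]. Ratzkin and Treibergs proved $\gamma_4>1$ [14], so by concavity the exponent is $2k$ for $k\le4$. The published Monte Carlo value $\gamma_5\approx1.11$ [15], which our proofs do not use, places the first anomaly at $k=5$, with exponent about $9.4$ instead of $10$.

### B. Pair density at contact and the role of entanglement

Reference [6] diagnoses the effect of entanglement through the distribution of impurity-boson distances. Its value at zero distance is $\omega=\langle\delta(x_1-y)\rangle$. Let $\tilde\omega$ be the same quantity in an SMF ground state. This is an energy minimizer among products $\Psi_A\otimes v$, with arbitrary correlations allowed within the medium.

**Theorem 5.** For one impurity,

$$\omega\le g^{-2+o(1)},\qquad\tilde\omega\ge g^{-5/3-o(1)}.$$

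In particular $\omega/\tilde\omega\to0$.

The first bound is the familiar strong-coupling scaling of the contact. The second shows that no SMF ground state reproduces it.

*Proof.* On an $A$–$B$ coincidence plane every $I(X,r)$ is mixed. There $F\ge\frac12$ and $f\ge\frac12\ln(gr_1)$. The contact term in (10), together with (6), gives $\omega\le Cg^{-1-\beta}$ for every $\beta<1$.

In the SMF state, let $u^2$ be the normalized one-body density of the medium, so that $\tilde\omega=\int u^2v^2$. A trial state with disjoint supports shows that the energy is bounded. Hence $g\tilde\omega\le C$, and $u$ and $v$ are bounded in $H_0^1$. For $u$ this uses the Hoffmann-Ostenhof inequality [16], which bounds $\int|u'|^2$ by a multiple of the kinetic energy per atom.

The orbital $v\ge0$ is the ground state of $h_B+agu^2$, with an eigenvalue $\mu\le C$. Let $\varphi_0>0$ be the ground state of $h_B$, with energy $e_0$. Then

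$$ag\int u^2v\varphi_0=(\mu-e_0)\int v\varphi_0 .$$

Every sequence $g\to\infty$ has a subsequence along which $u,v$ converge uniformly, and weakly in $H^1_0$, to normalized functions with product zero. The limit of $v$ thus differs from $\varphi_0$. Both factors on the right therefore stay above a positive constant, and

$$\int u^2v\ge c/g .\tag{17}$$

Put $\tau=g^{-1/6+\epsilon}$. If $u(x_0)>\tau$, the $H^1$ bound implies $u>\tau/2$ for $|x-x_0|\le c\tau^2$. On this interval $v''\ge cg\tau^2v$. Comparison with a hyperbolic cosine gives

$$v(x_0)\le C\exp(-c\,g^{1/2}\tau^3),$$

which decays faster than any power of $g$. The region $u>\tau$ is therefore negligible in (17). The rest contributes at most $\tau\int uv\le\tau\sqrt{\tilde\omega}$. Hence $\tilde\omega\ge cg^{-2}\tau^{-2}=cg^{-5/3-2\epsilon}$. ∎

Thus the acceleration of phase separation seen in Ref. [6] holds at strong coupling for any number of bosons, and it changes the power law itself.

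## V. QUENCH INDUCED TUNNELING DYNAMICS

We prepare the separated state $\phi_L$ and lower the coupling from infinity to a large value $g$. By (3), up to a global phase and an error that vanishes in norm uniformly in time, the state evolves as

$$\cos(\Delta t/2)\,\phi_L+i\sin(\Delta t/2)\,\phi_R .$$

The species thus perform a complete counterflow with period $T=2\pi/\Delta$.

**Theorem 6.** The period is $T=g^{D(w_R)+o(1)}$. In a segregated system,

$$D(w_R)=\min\{ab,\;a+b-3+2\alpha_{a,b}\}.\tag{18}$$

*Proof.* The definition of $\psi$ and (6) give

$$(H-E_+)\psi=W_L\bar\psi-W_R\psi .$$

Taking the inner product with the odd state $\Psi_-$ yields the exact relation

$$\Delta\,\langle\Psi_-,\psi\rangle=-2\langle\Psi_-,W_R\psi\rangle .$$

The overlap on the left tends to $\frac12$. On the support of $W_R$, interior elliptic regularity makes the convergence $\Psi_-\to-\phi_R/\sqrt2$ uniform. Therefore $\Delta$ lies between two constant multiples of $\int W_R\psi$.

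On this support, $f=D(w_R)\ln(gr_1)$ for small $r_1$. Propositions 2 and 3 now give $\Delta=g^{-D(w_R)+o(1)}$.

It remains to find the cheapest path from $B^bA^a$ to $A^aB^b$. For $i,j\ge1$, define

$$K(i,j)=i+j-3+2\alpha_{i,j},\qquad G(i,j)=\min\{ij,K(i,j)\}.$$

A sequence of $ab$ pair exchanges costs $ab$, and one move involving all atoms costs $K(a,b)$. Hence $D(w_R)\le G(a,b)$.

For the converse, fix $j$. By Lemma 1, $G(i,j)$ is concave in $i\ge1$. Also $G(1,j)=j$, because $\alpha_{1,j}\ge1$, and $G(2,j)\le2j$. The sequence therefore stays concave when extended by $G(0,j)=0$, so $G(i,j)/i$ is nonincreasing in $i$. The same argument applies to $j$. Thus, for all $i\le a$ and $j\le b$,

$$K(i,j)\ge ij\,\frac{G(a,b)}{ab}.\tag{19}$$

Consider a move whose two-species clusters contain $(i_1,j_1),(i_2,j_2),\dots$ atoms. By (5) and item 1 of Lemma 1, it costs at least $\sum_lK(i_l,j_l)$. It reverses the order of at most $\sum_li_lj_l$ pairs of unlike atoms. The whole path must reverse $ab$ pairs, so (19) shows that it costs at least $G(a,b)$. ∎

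The exponent is thus set by one of two mechanisms: exchange pair by pair, or a single collapse of the entire mixture. No intermediate sequence of moves is cheaper. In terms of the oscillator energy $\mathcal E=n/2+\alpha_{a,b}$, the collective exponent is $2\mathcal E-3$. It depends on the atom numbers and the mass ratio, but not on the lattice or the intraspecies couplings.

Lemma 1 gives the following consequences for segregated systems.

- **One impurity.** Here $D=a$, in agreement with order counting. For five bosons the period is $g^{5+o(1)}$.
- **Several impurities in a large medium.** For fixed $b\ge2$, $D=a+O(\ln a)$. The collective channel dominates for all large $a$, and additional impurities raise the exponent only logarithmically in $a$.
- **Any mixture.** We have $a+b-1\le D\le3(a+b)-3$. Order counting therefore fails whenever $(a-3)(b-3)>6$, for every mass ratio. Examples are $6+6$ atoms, and five bosons with seven impurities.

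## VI. SUMMARY AND OUTLOOK

We have derived exact strong-repulsion exponents for impurities coupled to lattice-trapped bosons. The ordering probabilities and the counterflow period follow from a shortest-path problem whose weights are fractional oscillator energies. For segregated systems it has the closed solutions (16) and (18). Both contain a collective branch that counting powers of $1/g$ misses. For one impurity we have also proved that entanglement reduces the pair density at contact by an unbounded factor.

The results are asymptotic at fixed atom numbers. They give neither the prefactors nor the coupling at which the power laws set in, so they are not quantitative predictions for the moderate couplings simulated in Ref. [6]. Segregation is proved only for weak intraspecies interactions. Outside that regime, the general statements of Theorems 4 and 6 apply to whichever mirror pair of orderings is lowest. We do not claim that the SMF exponent $5/3$ is optimal, and we have not treated attraction between the species.

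Natural next steps are to compute the collective prefactor and to locate the smallest mixture in which the collective channel dominates. By (18), the latter requires only harmonic-trap ground-state energies.

## REFERENCES

[1] N. T. Zinner, A. G. Volosniev, D. V. Fedorov, A. S. Jensen and M. Valiente, arXiv:1309.7219.

[2] A. S. Dehkharghani *et al.*, Sci. Rep. **5**, 10675 (2015); arXiv:1409.4224.

[3] A. G. Volosniev *et al.*, Nat. Commun. **5**, 5300 (2014); F. Deuretzbacher *et al.*, Phys. Rev. A **90**, 013611 (2014).

[4] A. C. Pflanzer, S. Zöllner and P. Schmelcher, arXiv:0904.4579 and arXiv:0911.5142.

[5] R. E. Barfknecht, A. Foerster and N. T. Zinner, arXiv:1710.01739.

[6] M. Pyzh, K. Keiler, S. I. Mistakidis and P. Schmelcher, arXiv:2102.02750.

[7] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); B. Simon, Ann. Math. **120**, 89 (1984); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

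[8] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).

[9] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006); Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007).

[10] D. S. Petrov, C. Salomon and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[11] B. Simon, J. Funct. Anal. **28**, 377 (1978).

[12] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, 1983).

[13] R. D. DeBlassie, Probab. Theory Relat. Fields **74**, 1 (1987).

[14] J. Ratzkin and A. Treibergs, Trans. Am. Math. Soc. **361**, 391 (2009).

[15] E. Ben-Naim and P. L. Krapivsky, arXiv:1009.0239.

[16] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
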